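\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newcommand{\R}{\mathbb{R}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\IV}{\mathbb{IV}}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\Le}{\mathcal{L}}
\newcommand{\D}{\nabla}
\newcommand{\pt}{\partial_t}
\newcommand{\e}{\mathbf{e}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Weak mean curvature flow with contact angle]{Existence of weak mean
curvature flow with prescribed contact angle via a boundary layer}
\author{Claude}
\date{Autonomous unpublished manuscript}

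\begin{document}

\begin{abstract}
We give a short proof of Tashiro's existence theorem for Brakke flows with a
prescribed contact angle. Ilmanen's regularization is applied to a weighted
perimeter whose weight drops from $1$ to $\cos\theta$ in a thin layer along the
wall. One test vector field then separates the interface from the wetted region,
and no regularity theory is needed.
\end{abstract}

\maketitle

\section{Introduction}

A mean curvature flow (MCF) with contact angle $\theta$ in a container
$M\subset\R^{n+1}$ is a family of hypersurfaces which move by their mean
curvature and meet the wall $\partial M$ at the angle $\theta$. It is the
gradient flow of the capillary energy, which counts the area of the interface
with weight $1$ and that of the wetted part of the wall with weight
$a=\cos\theta$. Singularities can form both inside the container and on the wall,
so global solutions have to be sought in a weak class.

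Kagaya and Tonegawa \cite{KT} expressed the angle condition through a pair of
varifolds, an interface $V$ and a wetted region $W$. Their notion extends the
free boundary varifolds of Gr\"uter and Jost \cite{GJ} and was developed by
De~Masi \cite{DM1,DM2}. Tashiro \cite{T} adapted Brakke's formulation of the MCF
\cite{Br} to such pairs and proved the following result. The aim of this paper is
to give a simpler proof of it.

\begin{theorem*}
Let $M$ be a compact smooth domain, $E_0\subset M$ a set of finite perimeter and
$\theta\in(0,\pi/2)$. Then $\partial^*E_0$ is the initial datum of a Brakke flow
$\{(V_t,W_t)\}_{t\ge0}$ with contact angle $\theta$. For almost every $t$, the
varifold $V_t$ is integral and $W_t$ has unit density. At every time,
$\|V_t\|+a\|W_t\|$ dominates the capillary energy measure of a set $E_t$, and
these sets evolve continuously from $E_0$.
\end{theorem*}

Section \ref{sec:main} contains the full statement. Other weak solutions with a
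contact angle have been obtained from the Allen--Cahn equation, under additional
hypotheses, by Hensel and Laux \cite{HL} and by Marshall-Stevens et al.\
\cite{MTTW}, and from minimizing movements by Bellettini and Kholmatov \cite{BK},
Eto and Giga \cite{EG}, and Eto and Jang \cite{EJ}. Both \cite{T} and the present
paper rest on Ilmanen's elliptic regularization \cite{I}. That method was adapted
to the right angle by Edelen \cite{E}, and recently to anisotropic flows by
Antonini, De~Rosa, Morini and Stuvard \cite{ADMS}.

The difficulty in the theorem is the integrality of $V_t$ and $W_t$. The angle
condition controls the first variation of $V+aW$, which is not an integral
varifold, and in general it does not control $\delta V$ and $\delta W$
separately. See De~Masi, Edelen, Gasparetto and Li \cite{DEGL}, who obtain
separate bounds under a density assumption. Tashiro minimizes a capillary version
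of Ilmanen's functional and derives separate bounds from the boundary regularity
theorem of De~Philippis and Maggi \cite{DPM}, combined with results of
\cite{DM1,DM2}. He then applies a compactness theorem for Brakke flows with
contact angle, which he proves for this purpose.

The key point of our proof is that the approximate problem need not contain a
contact angle. We minimize Ilmanen's functional for the \emph{whole} boundary of
a set in $M\times\R$, with the additional weight
\[
w_\eps=1-(1-a)e^{-h/\eps},
\]
where $h$ is the distance to the wall near $\partial M$. Snell's law explains the
choice. Over a straight wall in the plane, $w_\eps\cos\alpha$ is constant along a
geodesic of $w_\eps\,ds$, where $\alpha$ is its angle with the wall. A geodesic
which leaves the wall tangentially therefore emerges from the layer at the angle
$\theta$. What we gain is that the force $\D w_\eps$ has a sign. Testing the
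Euler--Lagrange equation with a multiple of $\D h$ bounds this force in $L^1$ off
the wall. Hence the unweighted boundary, which is integral, has bounded first
variation, and its area in $\{0<h\le\eps\}$ is $O(\eps)$. Cutting along a level
set of $h$ in this layer gives two integral varifolds with bounded first
variation, which converge to the interface and the wetted region.

Apart from basic facts on perimeters and rectifiable measures, we use only
Allard's compactness theorem, on which \cite{T} also relies. We do not need the
regularity theorem of \cite{DPM}, the structure theory of \cite{DM1,DM2}, the
varifold maximum principle used in \cite{T} for the initial condition, or a
compactness theorem for Brakke flows. Several ideas are borrowed. Testing with
the gradient of the distance function is standard for free boundary varifolds
\cite{GJ,E,DM1}, and our layer estimate takes the place of the comparison
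estimates for contact sets in \cite[Section 2.7]{DPM}. The energy estimates, the
descent from cylinders and the construction of $E_t$ follow \cite{I}. The
recovery of $V_t$ and $W_t$ from the integer and fractional parts of a density is
taken from \cite{T}. All these steps are proved below.

Section \ref{sec:prelim} fixes the definitions and states the theorem.
Section \ref{sec:cpt} contains the layer estimate and the compactness theorem
that follows from it. The flow is constructed in Section \ref{sec:reg}.

\section{Preliminaries and main results}\label{sec:prelim}

\subsection{Basic notation}
Throughout, $M\subset\R^{n+1}$ is a compact domain with $C^2$ boundary and
interior $M^\circ$, $\theta\in(0,\pi/2)$, and $a=\cos\theta\in(0,1)$. Fix
$h\in C^2_c(\R^{n+1})$ which is positive in $M^\circ$ and equals the signed
distance to $\partial M$ near $\partial M$. For $0<\eps\le1$ put
\[
w_\eps:=1-(1-a)e^{-h/\eps},\qquad w_0:=\chi_{M^\circ}+a\chi_{\partial M}.
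\]
On $M$ we have $a\le w_\eps\le1$, and $w_\eps\uparrow w_0$ as $\eps\downarrow0$.
Also $w_\eps=a$ on $\partial M$ and $\D w_\eps=\eps^{-1}(1-w_\eps)\D h$.

Points of $\R^{n+1}\times\R$ are written $(x,z)$ or $(x,t)$, and $\e_z=(0,1)$.
The gradient in $x$ is $\D$ and the full gradient is $\D'$. Functions and vector
fields on $\R^{n+1}$ are extended independently of $z$, the latter with zero last
component. The \emph{wall} is $\partial M$ or $\partial M\times\R$, and a vector
field $X$ is \emph{tangential} if $X\cdot\D h=0$ on the wall. All our measures
live over the compact set $M$, so test functions need only be defined for $x$
near $M$. We write $|G|$ for the Lebesgue measure of a set $G$, and
$G_t:=\{x:(x,t)\in G\}$ for its slices. If $G\subset\R^{n+1}$ has finite
perimeter, its perimeter measure is
$\|\D\chi_G\|=\Ha^n\llcorner_{\partial^*G}$. In $\R^{n+2}$ we write
$\|\D'\chi_G\|$.

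Our terminology for varifolds is that of \cite{S}. The $k$-varifolds and the
integral $k$-varifolds supported in $K$ form the sets $\V_k(K)$ and $\IV_k(K)$.
The weight of a varifold $U$ is $\|U\|$. If $U$ is rectifiable, $v^\top$ and
$v^\perp$ are the components of a vector tangent and normal to $U$, and
$\delta U(X)=\int\dv_UX\,d\|U\|$ is the first variation. In codimension one,
$(\D h)^\top=0$ holds $\|U\|$-a.e.\ on the wall, by the locality of approximate
tangent planes. We use three standard results, in which $\Omega$ is an open
subset of a Euclidean space.

\begin{enumerate}
\item[(T1)] \cite[Chapter 12]{M} A sequence of sets $G^j$ with locally uniformly
bounded perimeters in $\Omega$ has a subsequence converging in $L^1_{loc}$. If
$G^j\to G$ in $L^1_{loc}$, the perimeter in each open set is lower
semicontinuous. Hence
$\int f\,d\|\D\chi_G\|\le\liminf_j\int f\,d\|\D\chi_{G^j}\|$ for every lower
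semicontinuous $f\ge0$. When applying this to $w_\eps$ or $w_0$, we give them the
value $a$ outside $M$.
\item[(T2)] \cite[Theorem 6.4]{A} A sequence of integral $k$-varifolds in
$\Omega$ with $\sup_j(\|U^j\|+\|\delta U^j\|)(\Omega)<\infty$ has a subsequence
converging to an integral varifold.
\item[(T3)] \cite[Theorems 11.6 and 11.8]{S} A Radon measure $\mu$ is
$k$-rectifiable if and only if, for $\mu$-a.e.\ $x$, the measures
$r^{-k}\mu(x+r\,\cdot\,)$ converge as $r\to0$ to
$\Theta(x)\Ha^k\llcorner_{T_x}$ for some $\Theta(x)\in(0,\infty)$ and some
$k$-plane $T_x$. These are then its multiplicity and its tangent plane.
\end{enumerate}

\subsection{Varifold with contact angle}
The next two definitions are those of \cite[Section 2]{T}, written for a compact
container.

\begin{definition}
A pair $(V,W)\in\IV_n(M)\times\IV_n(\partial M)$ \emph{has contact angle
$\theta$}, with mean curvature $H\in L^1(\|V\|;\R^{n+1})$, if $H$ is tangential
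and
\begin{equation}\label{angle}
\delta V(X)+a\,\delta W(X)=-\int H\cdot X\,d\|V\|
\end{equation}
for all tangential $X\in C^1_c(\R^{n+1};\R^{n+1})$.
\end{definition}

\subsection{Definition of weak MCF}

\begin{definition}\label{def:flow}
Let $(V_t,W_t)\in\V_n(M)\times\V_n(\partial M)$ for $t\ge0$, and write
$\mu_t=\|V_t\|+a\|W_t\|$. This family is a \emph{Brakke flow with contact angle
$\theta$} if:
\begin{enumerate}
\item for a.e.\ $t$, both varifolds are integral and the pair has contact angle
$\theta$ with mean curvature $H(\cdot,t)$, where
$t\mapsto\|H(\cdot,t)\|_{L^2(\|V_t\|)}$ belongs to $L^1_{loc}([0,\infty))$;
\item $\mu_t(M)$ is bounded on bounded time intervals;
\item whenever $0\le t_1<t_2<\infty$ and
$\phi\in C^1_c(\R^{n+1}\times[0,\infty))$ is nonnegative with $\D\phi$
tangential,
\begin{equation}\label{brakke}
\mu_t(\phi(\cdot,t))\Big|_{t=t_1}^{t_2}\le\int_{t_1}^{t_2}
\Big(\int(\D\phi-\phi H)\cdot H\,d\|V_t\|+\int\pt\phi\,d\mu_t\Big)dt.
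\end{equation}
\end{enumerate}
\end{definition}

\subsection{Main results}\label{sec:main}
The following is \cite[Theorem 2.7]{T}, where $\partial M$ is assumed to be
$C^3$.

\begin{theorem}\label{main}
For every set $E_0\subset M$ of finite perimeter there are a Brakke flow
$\{(V_t,W_t)\}_{t\ge0}$ with contact angle $\theta$ and a set
$E\subset M\times[0,\infty)$ of locally finite perimeter with the following
properties, where $\mu_t=\|V_t\|+a\|W_t\|$.
\begin{enumerate}
\item $V_0$ and $W_0$ are the unit density varifolds of
$M^\circ\cap\partial^*E_0$ and $\partial M\cap\partial^*E_0$, and
$\mu_t\rightharpoonup\mu_0$ as $t\to0^+$. For a.e.\ $t$, $W_t$ has unit density.
\item
\begin{enumerate}
\item The map $t\mapsto\chi_{E_t}\in L^1(M)$ is $\frac12$-H\"older continuous on
$[0,\infty)$, and the slice of $E$ at $t=0$ is $E_0$.
\item For every $t\ge0$,
$\|\D\chi_{E_t}\|\llcorner_{M^\circ}+a\|\D\chi_{E_t}\|\llcorner_{\partial M}
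\le\mu_t$.
\item For every Borel set $I\subset[0,\infty)$,
\[
\|\D'\chi_E\|(M\times I)\le\frac1a\big(|I|+|I|^{1/2}\big)\Ha^n(\partial^*E_0).
\]
\end{enumerate}
\end{enumerate}
\end{theorem}

In (c) the derivative is taken in $\R^{n+1}\times(0,\infty)$, so the bottom face
$E_0\times\{0\}$ is not counted.

\begin{remark}
The proof gives \eqref{brakke} without the condition on $\D\phi$. For integral
free boundary flows, this condition was removed by Bao \cite{Bao}.

Obtuse angles reduce to acute ones in the usual way. Apply the theorem to
$M\setminus E_0$ and $\pi-\theta$, and replace $W_t$ by $W_{\partial M}-W_t$,
where $W_{\partial M}$ is the unit density varifold of $\partial M$. Then
\eqref{angle} and \eqref{brakke} hold with $a=\cos\theta<0$, because
$W_{\partial M}$ is constant in time and $\delta W_{\partial M}$ vanishes on
tangential fields.
\end{remark}

\section{Compactness for varifolds with boundary layer}\label{sec:cpt}

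Put $J:=(1,2)$, $Q:=\R^{n+1}\times J$ and $Q':=\R^{n+1}\times(0,3)$. In this
section $U$ is a unit density $(n+1)$-varifold in $Q'$, supported in
$M\times(0,3)$. We assume that, for some $\eps\in(0,1]$ and some vector field $H$
with $A:=\int(1+|H|)\,d\|U\|<\infty$,
\begin{equation}\label{EL}
\int w_\eps(\dv_UX+H\cdot X)+\D w_\eps\cdot X\,d\|U\|=0
\end{equation}
for all tangential $X\in C^1_c(Q';\R^{n+2})$. We write $U=U_i+U_b$, where $U_i$
is the part in $M^\circ\times\R$ and $U_b$ is the part on the wall.

\begin{lemma}\label{layer}
There is a constant $C$, depending only on $M$, $h$ and $a$, such that
\begin{enumerate}
\item $\int_Q(1-w_\eps)\,d\|U_i\|\le C\eps A$;
\item $\|\delta U\|(Q)\le CA$;
\item for all tangential $X\in C^1_c(Q;\R^{n+2})$,
\[
\Big|\delta U_i(X)+a\,\delta U_b(X)+\int w_\eps H\cdot X\,d\|U\|\Big|
\le C\sqrt\eps\,A\,\|X\|_{C^1}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
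Write $w=w_\eps$, and fix $\zeta\in C^1_c((0,3);[0,1])$ with $\zeta=1$ on $J$.
For $r>0$, the field $X=\zeta(z)(1-e^{-h/r})\D h$ vanishes on the wall. Inserting
it in \eqref{EL} gives
\begin{equation}\label{key}
\begin{split}
&\int\zeta\Big(\frac wr\,e^{-h/r}|(\D h)^\top|^2
+(1-e^{-h/r})\frac{1-w}{\eps}|\D h|^2\Big)d\|U\|\\
&\qquad=-\int w(1-e^{-h/r})\big(\dv_U(\zeta\D h)+\zeta H\cdot\D h\big)\,d\|U\|
\le CA.
\end{split}
\end{equation}
Both terms on the left are nonnegative.

(1) Letting $r\to0$ in the second term, we get
$\int_Q(1-w)|\D h|^2\,d\|U_i\|\le C\eps A$. There is $h_0>0$ such that $|\D h|=1$
on $M\cap\{h\le h_0\}$. On the rest of $M$ we have
$1-w\le e^{-h_0/\eps}\le\eps/h_0$. This proves (1).

(2) Let $X\in C^1_c(Q;\R^{n+2})$ be tangential. Then $\D w\cdot X$ and
$(\D w)^\perp\cdot X$ vanish a.e.\ on the wall. Testing \eqref{EL} with $X/w$ and
using (1), we obtain
\begin{equation}\label{tang}
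|\delta U(X)|=\Big|\int H\cdot X\,d\|U\|
+\int\frac{(\D w)^\perp\cdot X}{w}\,d\|U_i\|\Big|\le CA\sup_{M\times J}|X|.
\end{equation}
Now let $X\in C^1_c(Q;\R^{n+2})$ be arbitrary with $|X|\le1$. Put $f=X\cdot\D h$
and $Y_r=e^{-h/r}f\,\D h$. The field $X-Y_r$ is tangential, so
$|\delta U(X-Y_r)|\le CA$ by \eqref{tang}. Moreover,
\[
\dv_UY_r=-\frac fr\,e^{-h/r}|(\D h)^\top|^2+e^{-h/r}f\dv_U\D h
+e^{-h/r}\,\D'f\cdot(\D h)^\top .
\]
The integrals of the first two terms are bounded by $CA$, the first because of
\eqref{key}. The integral of the third tends to $0$ as $r\to0$ by dominated
convergence, since $(\D h)^\top=0$ a.e.\ on the wall. Hence
$|\delta U(X)|\le CA$.

(3) By \eqref{EL}, the quantity to be estimated is
$\big|\int(1-w)\dv_UX-\D w\cdot X\,d\|U_i\|\big|$. Since $X$ is tangential,
$|\D h\cdot X|\le C\|X\|_{C^1}h$ on $M\times J$. As $se^{-s}\le e^{-s/2}$, the
integrand is bounded by $C\|X\|_{C^1}(1-w)^{1/2}$. The claim follows from (1) and
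the Cauchy--Schwarz inequality.
\end{proof}

For a rectifiable $n$-varifold $V$ in $\R^{n+1}$, let $V\times J$ be the
rectifiable $(n+1)$-varifold in $Q$ with weight $\|V\|\times\Le^1$.

\begin{theorem}\label{cpt}
Let $(U^j,H^j,\eps_j,A_j)$ be as above, with $\eps_j\to0$ and
$\sup_jA_j<\infty$. Suppose that
$w_{\eps_j}\|U^j\|\rightharpoonup\mu\times\Le^1$ in $Q$ for a Radon measure $\mu$
on $M$. Then $\mu=\|V\|+a\|W\|$, where $V\in\IV_n(M)$, $W\in\IV_n(\partial M)$
has unit density, and both are determined by $\mu$. Moreover,
$U^j_i\rightharpoonup V\times J$ and $U^j_b\rightharpoonup W\times J$ as
varifolds in $Q$.
\end{theorem}

\begin{proof}
We first cut $U^j$ along a level set of $h$, as in \cite[4.10]{A}. The function
$g_j(\tau):=\|U^j\|(Q\cap\{h\le\tau\})$ is nondecreasing. Since
$1-w_{\eps_j}\ge(1-a)/e$ where $h\le\eps_j$, Lemma \ref{layer}\,(1) gives
\begin{equation}\label{thin}
g_j(\eps_j)-g_j(0)\le C\eps_j.
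\end{equation}
So there is $\tau_j\in(0,\eps_j)$ at which $g_j$ is differentiable and
$g_j'(\tau_j)\le C$. Let $W^j$ and $V^j$ be the parts of $U^j$ in
$Q\cap\{h\le\tau_j\}$ and in $Q\cap\{h>\tau_j\}$. Choose
$\gamma_r\in C^1(\R;[0,1])$ equal to $1$ on $(-\infty,\tau_j]$ and to $0$ on
$[\tau_j+r,\infty)$, with $|\gamma_r'|\le2/r$. For $X\in C^1_c(Q;\R^{n+2})$ with
$|X|\le1$,
\[
\Big|\int\gamma_r(h)\dv_{U^j}X\,d\|U^j\|\Big|
\le\|\delta U^j\|(Q)+C\,\frac{g_j(\tau_j+r)-g_j(\tau_j)}r .
\]
Let $r\to0$. By Lemma \ref{layer}\,(2), $\|\delta W^j\|(Q)$ is bounded, and hence
so is $\|\delta V^j\|(Q)$. By (T2), every subsequence has a further subsequence
along which $V^j$ and $W^j$ converge to integral varifolds $\overline V$ and
$\overline W$. By \eqref{thin}, these are also the limits of $U^j_i$ and $U^j_b$.
The inequality $\|U^j_b\|\le\Ha^{n+1}\llcorner_{\partial M\times\R}$ passes to the
limit, so $\overline W$ lies on the wall and has unit density. By
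Lemma \ref{layer}\,(1),
\[
\mu\times\Le^1=\|\overline V\|+a\|\overline W\|\quad\text{in }Q.
\]

In particular $\mu\times\Le^1$ is rectifiable. Its rescalings at $(x,z)$ are the
products of the rescalings of $\mu$ at $x$ with $\Le^1$. Thus its tangent planes
contain $\e_z$, its multiplicity $\Theta$ depends only on $x$, and by (T3) $\mu$
is $n$-rectifiable with multiplicity $\Theta$. Since $0<a<1$ and $\overline W$
has unit density, the multiplicities of $\overline V$ and $\overline W$ are
$\lfloor\Theta\rfloor$ and $(\Theta-\lfloor\Theta\rfloor)/a$. Let $V$ and $W$ be
the $n$-varifolds with these multiplicities on the rectifiable set carrying
$\mu$. Then $\overline V=V\times J$ and $\overline W=W\times J$. As $V$ and $W$
depend only on $\mu$, the whole sequence converges.
\end{proof}

\section{Elliptic regularization with boundary layer}\label{sec:reg}

Fix $E_0$, and denote its capillary energy by
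\[
F_0:=\int w_0\,d\|\D\chi_{E_0}\|\le\Ha^n(\partial^*E_0).
\]
Fix also a nonnegative $\rho=\rho(z)\in C^1_c(J)$ with $\int\rho\,dz=1$.
Constants may now depend on $F_0$ and $\rho$.

\subsection{Construction of approximate flows}
Consider the functional
\[
I^\eps(S):=\frac1\eps\int_{\{z\ge0\}}w_\eps\,e^{-z/\eps}\,d\|\D'\chi_S\|
\]
on the sets $S\subset M\times\R$ of locally finite perimeter in $\R^{n+2}$ which
agree with $E_0\times\R$ in $\{z<0\}$. On this class, $I^\eps$ differs by a
constant from the same integral over the open set $\{z>-1\}$. By (T1) it has a
minimizer $S^\eps$, and
\begin{equation}\label{comp}
I^\eps(S^\eps)\le I^\eps(E_0\times\R)\le F_0.
\end{equation}
Let $U^\eps$ be the unit density varifold of $\partial^*S^\eps\cap\{z>0\}$, and
put
\[
m^\eps:=w_\eps\|U^\eps\|,\qquad H^\eps:=-\e_z^\perp/\eps .
\]
Then $\eps|H^\eps|\le1$, $H^\eps\cdot\e_z=-\eps|H^\eps|^2$, and $H^\eps=0$ a.e.\
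on the wall.

\begin{lemma}\label{soliton}
The pair $(U^\eps,H^\eps)$ satisfies \eqref{EL} for all tangential
$X\in C^1_c(\{z>0\};\R^{n+2})$. For $\psi\in C^1_c(\{z>0\})$ and bounded Borel
functions $\xi\ge0$,
\begin{gather}
-\frac1\eps\int\partial_z\psi\,dm^\eps
=\int(\D'\psi-\psi H^\eps)\cdot H^\eps\,dm^\eps,\label{vert}\\
\int\eps|H^\eps|^2\,dm^\eps\le F_0,\qquad
\int\xi(z)\,dm^\eps\le F_0\Big(\int_0^\infty\xi\,dz+\eps\sup\xi\Big).
\label{energy}
\end{gather}
\end{lemma}

\begin{proof}
The flow of a tangential field $Y\in C^1_c(\{z>0\};\R^{n+2})$ preserves the class
of competitors. Hence $\int g\dv_{U^\eps}Y+\D'g\cdot Y\,d\|U^\eps\|=0$, where
$g=w_\eps e^{-z/\eps}$. The choice $Y=e^{z/\eps}X$ gives \eqref{EL}, and
$X=\psi\e_z$ in \eqref{EL} gives \eqref{vert}.

Let $\alpha$ and $\beta$ be the images of the nonnegative measures
$(1-\eps^2|H^\eps|^2)m^\eps$ and $\eps|H^\eps|^2m^\eps$ under $(x,z)\mapsto z$.
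The image of $m^\eps$ is $\alpha+\eps\beta$. For $\psi=\psi(z)$, \eqref{vert}
says that $\alpha'=-\beta$ as distributions on $(0,\infty)$. Thus $\alpha=f\,dz$
with $f\ge0$ nonincreasing, and
\[
-(e^{-z/\eps}f)'=\eps^{-1}e^{-z/\eps}(\alpha+\eps\beta).
\]
Integrating over $(0,\infty)$, we find $f(0^+)\le I^\eps(S^\eps)\le F_0$.
Therefore $f\le F_0$ and $\beta((0,\infty))\le F_0$, which gives \eqref{energy}.
\end{proof}

For $t\ge0$, translate $U^\eps$, $m^\eps$ and $H^\eps$ by $-(t/\eps)\e_z$ and
restrict them to $Q'$. Call the results $U^\eps_t$, $m^\eps_t$ and $H^\eps_t$,
and put
\[
V^\eps_t:=(U^\eps_t)_i,\qquad W^\eps_t:=(U^\eps_t)_b,\qquad
D^\eps(t):=\int|H^\eps_t|^2\,dm^\eps_t.
\]
By \eqref{energy} and Fubini's theorem,
\begin{equation}\label{bounds}
m^\eps_t(Q')\le4F_0,\qquad m^\eps_t(\rho)\le F_0+C\eps,\qquad
\int_0^\infty D^\eps(t)\,dt\le3F_0.
\end{equation}
So Section \ref{sec:cpt} applies to $(U^\eps_t,H^\eps_t)$, with
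$A\le C(1+D^\eps(t))$. For $\psi\in C^1_c(Q\times[0,\infty))$, differentiating
$\int\psi(x,z-t/\eps,t)\,dm^\eps$ and using \eqref{vert} gives
\begin{equation}\label{flow}
\frac d{dt}\,m^\eps_t(\psi(\cdot,t))
=\int(\D'\psi-\psi H^\eps_t)\cdot H^\eps_t+\pt\psi\,dm^\eps_t.
\end{equation}

\subsection{Existence of Brakke flow}
Along a sequence $\eps_j\to0$ we abbreviate the superscript $\eps_j$ to $j$.

\begin{prop}\label{limit}
There are a sequence $\eps_j\to0$ and Radon measures $\{\mu_t\}_{t\ge0}$ on $M$
such that:
\begin{enumerate}
\item for every $t\ge0$, $\mu_t(M)\le F_0$ and $m^j_t(\rho\phi)\to\mu_t(\phi)$
for all $\phi\in C^0(M)$;
\item for a.e.\ $t$, $\mu_t=\|V_t\|+a\|W_t\|$ with $V_t\in\IV_n(M)$ and
$W_t\in\IV_n(\partial M)$ of unit density, and
$(V^j_t,W^j_t)\rightharpoonup(V_t\times J,W_t\times J)$ in $Q$.
\end{enumerate}
\end{prop}

\begin{proof}
For $\psi\in C^1_c(Q)$, the functions $t\mapsto m^\eps_t(\psi)$ are bounded in
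$BV(0,T)$ for every $T$, by \eqref{bounds} and \eqref{flow}. Apply Helly's
theorem to a countable dense family of such $\psi$. We obtain $\eps_j\to0$ and
measures $m_t$ with $m^j_t\rightharpoonup m_t$ in $Q$ for every $t\ge0$. Then
$\mu_t(\phi):=m_t(\rho\phi)$ satisfies (1).

Fix $t$, and suppose that $D^j(t)$ is bounded along some subsequence. Along it,
\eqref{vert} gives $m^j_t(\partial_z\psi)=O(\eps_j)$ for every
$\psi\in C^1_c(Q)$. Hence $m_t=\mu_t\times\Le^1$ in $Q$. By Theorem \ref{cpt},
$\mu_t$ determines a pair $(V_t,W_t)$ of the kind described in (2), and
\begin{equation}\label{good}
P^j(t):=(V^j_t,W^j_t)\rightharpoonup(V_t\times J,W_t\times J)
\quad\text{along every subsequence with $D^j(t)$ bounded.}
\end{equation}

It remains to find a subsequence which does not depend on $t$. The pairs of
varifolds in $Q$ with mass at most $4F_0/a$ form a compact metrizable space, and
each $P^j$ is a continuous curve in it. Let $\mathbf d\le1$ be a metric for this
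space, and let $\kappa>0$. For each $t$, the quantity
\[
\big(\mathbf d(P^j(t),P^k(t))-\kappa D^j(t)-\kappa D^k(t)\big)^+
\]
vanishes unless $D^j(t),D^k(t)\le1/\kappa$. By \eqref{good} it therefore tends to
$0$ as $j,k\to\infty$. Dominated convergence and \eqref{bounds} give
\[
\limsup_{j,k\to\infty}\int_0^T\mathbf d(P^j(t),P^k(t))\,dt\le6\kappa F_0.
\]
As $\kappa$ is arbitrary, $(P^j)$ is Cauchy in measure on bounded intervals, and
we pass to a subsequence which converges for a.e.\ $t$. By Fatou's lemma,
$\liminf_jD^j(t)<\infty$ for a.e.\ $t$ along this subsequence. So \eqref{good}
identifies the limit.
\end{proof}

At the remaining null set of times, take $W_t=0$ and any $V_t\in\V_n(M)$ with
$\|V_t\|=\mu_t$. The choice at $t=0$ will be adjusted at the end.

\begin{theorem}\label{isflow}
The family $\{(V_t,W_t)\}_{t\ge0}$ is a Brakke flow with contact angle $\theta$.
\end{theorem}

\begin{proof}
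The mass bound is Proposition \ref{limit}\,(1).

\emph{Mean curvature.} We use the standard argument for measure-function pairs
\cite{H}. Define a measure $\lambda^j$ and an $\R^{n+1}$-valued measure $L^j$ on
$M\times[0,\infty)$ by
\[
\lambda^j(\phi):=\int_0^\infty\!\!\int\rho\phi\,d\|V^j_t\|\,dt,\qquad
L^j(X):=\int_0^\infty\!\!\int\rho\,H^j_t\cdot X\,dm^j_t\,dt.
\]
By Proposition \ref{limit}\,(2) and dominated convergence,
$\lambda^j\rightharpoonup\lambda:=\|V_t\|\,dt$. Since $H^j_t=0$ on the wall and
$w_\eps\le1$, \eqref{bounds} gives $|L^j(X)|^2\le C\lambda^j(|X|^2)$. After
passing to a subsequence, $L^j$ converges weakly, and its limit is a bounded
functional on $L^2(\lambda)$. Thus
\[
L^j\rightharpoonup H\lambda\quad\text{for some }H\in L^2(\lambda;\R^{n+1}).
\]
Both convergences persist after restriction to a time interval $[t_1,t_2]$,
because $\lambda^j(M\times I)\le C|I|$ and $|L^j|(M\times I)\le C|I|^{1/2}$.

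Let $\phi(x,t)\ge0$ and $X(x,t)\in\R^{n+1}$ be continuous. Integrate the
inequality $|H^j_t|^2\ge2H^j_t\cdot X-|X|^2\chi_{M^\circ}$ against
$\rho\phi\,dm^j_t\,dt$. Letting $j\to\infty$ and then $X\to H$ in
$L^2(\lambda)$, we get
\begin{equation}\label{lsc}
\liminf_{j\to\infty}\int_{t_1}^{t_2}\!\!\int\rho\phi|H^j_t|^2\,dm^j_t\,dt
\ge\int_{t_1}^{t_2}\!\!\int\phi|H|^2\,d\|V_t\|\,dt.
\end{equation}

\emph{Brakke's inequality.} Let $\phi\in C^1_c(\R^{n+1}\times[0,\infty))$ be
arbitrary, and integrate \eqref{flow} over $[t_1,t_2]$ with $\psi=\rho\phi$. The
term containing $\rho'$ is
$\rho'\phi\,\e_z\cdot H^j_t=-\eps_j\rho'\phi|H^j_t|^2$, whose integral is
$O(\eps_j)$ by \eqref{bounds}. Therefore
\begin{equation}\label{balance}
\begin{split}
&\mu_t(\phi(\cdot,t))\Big|_{t=t_1}^{t_2}
+\lim_{j\to\infty}\int_{t_1}^{t_2}\!\!\int\rho\phi|H^j_t|^2\,dm^j_t\,dt\\
&\qquad=\int_{t_1}^{t_2}\Big(\int\D\phi\cdot H\,d\|V_t\|
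+\int\pt\phi\,d\mu_t\Big)dt.
\end{split}
\end{equation}
For $\phi\ge0$, this and \eqref{lsc} give \eqref{brakke}.

\emph{Contact angle.} Apply \eqref{balance} to $\phi=re^{-h/r}\varphi$, with
$\varphi\in C^1_c(\R^{n+1}\times(t_1,t_2))$, and let $r\to0$. Over $M$, the
functions $\phi$ and $\pt\phi$ tend to $0$ uniformly, while
$\D\phi\to-\chi_{\partial M}\varphi\D h$ boundedly. By \eqref{bounds} we get
$\int\chi_{\partial M}\varphi\,H\cdot\D h\,d\lambda=0$. So $H$ is tangential
after a change on a $\lambda$-null set.

Finally, let $X\in C^1_c(\R^{n+1};\R^{n+1})$ be tangential. By
Lemma \ref{layer}\,(3),
\[
\Big|\delta V^j_t(\rho X)+a\,\delta W^j_t(\rho X)
+\int\rho\,H^j_t\cdot X\,dm^j_t\Big|
\le C\sqrt{\eps_j}\,(1+D^j(t))\|X\|_{C^1}.
\]
The first two terms are uniformly bounded. For a.e.\ $t$ they converge to
$\delta(V_t\times J)(\rho X)=\delta V_t(X)$ and to $a\,\delta W_t(X)$. Multiply
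by an arbitrary function in $C^0_c((0,\infty))$, integrate in $t$ and let
$j\to\infty$. This shows that \eqref{angle} holds for $X$ at a.e.\ $t$, with mean
curvature $H(\cdot,t)$. The tangential fields form a separable subspace of
$C^1(M;\R^{n+1})$, so the exceptional set of times can be chosen independently of
$X$.
\end{proof}

\subsection{Continuity property of $E_t$ and the initial datum}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{limit} and Theorem \ref{isflow}, it remains to construct $E$
and to check the initial condition. Put
$E^\eps:=\{(x,\eps z):(x,z)\in S^\eps\}$, and let $\nu$ be the unit normal of
$\partial^*S^\eps$. For every open set $I\subset\R$ of finite measure,
\begin{equation}\label{BV}
\begin{split}
|\pt\chi_{E^\eps}|(M\times I)
&=\int_{\{\eps z\in I\}}|\nu\cdot\e_z|\,d\|\D'\chi_{S^\eps}\|
\le\frac{F_0}a\big((|I|+\eps^2)^{1/2}+\eps\big),\\
|\D\chi_{E^\eps}|(M\times I)
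&\le\eps\,\|\D'\chi_{S^\eps}\|(\{\eps z\in I\})
\le\frac{F_0}a\big(|I|+2\eps^2\big).
\end{split}
\end{equation}
Indeed, in $\{z<0\}$ the set $S^\eps$ is a cylinder over $E_0$, whose perimeter
is at most $F_0/a$. The perimeter of $S^\eps$ in $\{z=0\}$ is at most
$\eps F_0/a$ by \eqref{comp}. In $\{z>0\}$ we use $|\nu\cdot\e_z|=\eps|H^\eps|$,
the estimates \eqref{energy} and the Cauchy--Schwarz inequality.

By (T1), a subsequence of $E^j$ converges in $L^1_{loc}(\R^{n+2})$ to a set
$\tilde E\subset M\times\R$. This set agrees with $E_0\times\R$ in $\{t<0\}$, and
\[
|\pt\chi_{\tilde E}|(M\times I)\le\frac{F_0}a|I|^{1/2},\qquad
|\D\chi_{\tilde E}|(M\times I)\le\frac{F_0}a|I|.
\]
These bounds hold for open $I$ by lower semicontinuity, and then for Borel $I$ by
outer regularity. Hence $E:=\tilde E\cap\{t\ge0\}$ satisfies (2)(c).

Any set $G\subset M\times\R$ of locally finite perimeter satisfies
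$|G_s\triangle G_t|\le|\pt\chi_G|(M\times(s,t))$ for all $s<t$ outside a null
set. After changing $\tilde E$ at a null set of times, we therefore have
$|\tilde E_s\triangle\tilde E_t|\le(F_0/a)|t-s|^{1/2}$ for all $s,t\in\R$, and
$\tilde E_t=E_0$ for $t\le0$. This is (2)(a).

In the same way, \eqref{BV} gives
$|E^j_s\triangle E^j_{s'}|\le C(|s-s'|^{1/2}+\eps_j)$ for $s,s'$ outside a null
set. So for every $t\ge0$ and $r>0$,
\[
\int_J|E^j_{t+\eps_jz}\triangle E_t|\,dz
\le\frac1r\int_t^{t+r}|E^j_s\triangle E_s|\,ds+C(r+\eps_j)^{1/2}.
\]
Let $j\to\infty$ and then $r\to0$. It follows that the sets
$S^j-(t/\eps_j)\e_z$, whose slices are $E^j_{t+\eps_jz}$, converge to
$E_t\times J$ in $L^1(Q)$. Fix $\sigma\in(0,1]$. For large $j$ we have
$w_{\eps_j}\ge w_\sigma$ on $M$. By (T1), $E_t$ has finite perimeter and
\[
\mu_t(\phi)=\lim_{j\to\infty}m^j_t(\rho\phi)
\ge\int\phi\,w_\sigma\,d\|\D\chi_{E_t}\|
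\quad\text{for all }\phi\in C^0(M),\ \phi\ge0.
\]
Letting $\sigma\to0$ gives $\mu_t\ge w_0\|\D\chi_{E_t}\|$, which is (2)(b).

Finally, let $\mu$ be either $\mu_0$ or a weak limit of $\mu_{t_k}$ with
$t_k\to0^+$. By (2)(a), (2)(b) and (T1), $\mu\ge w_0\|\D\chi_{E_0}\|$. The
right-hand side has mass $F_0$, and $\mu(M)\le F_0$, so equality holds. Thus
\[
\lim_{t\to0^+}\mu_t=\mu_0=\Ha^n\llcorner_{M^\circ\cap\partial^*E_0}
+a\Ha^n\llcorner_{\partial M\cap\partial^*E_0}.
\]
We may therefore take $V_0$ and $W_0$ as in (1) without changing $\mu_0$. This
does not affect Definition \ref{def:flow}, and the proof is complete.
\end{proof}

\end{document}
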